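# Pipe puzzles beyond separated descents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Guo and Xiong gave a positive tiling rule for the product $\mathfrak G_u(x,y)\mathfrak G_v(x,t)$ of double Grothendieck polynomials when $u$ and $v$ have separated descents. We extend their theorem to two larger families. The first allows arbitrarily large descent overlap and gives a new manifestly positive rule in the equivariant $K$-theory of flag varieties. The second consists of pairs with almost separated descents, for which the known rule is nonequivariant. In cohomology we obtain a still larger family of coefficients.

## 1. Introduction

Put $x\ominus y=(x-y)/(1+\beta y)$. Let $\mathfrak G_w(x,t)$ be the double Grothendieck polynomials, normalized as in [FGX]. At $\beta=0$ they are the double Schubert polynomials. Define
$$\mathfrak G_u(x,y)\,\mathfrak G_v(x,t)=\sum_w c_{u,v}^w(t,y)\,\mathfrak G_w(x,t).\tag{1}$$
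Call a formula *positive* if it is a sum of products of factors $\beta$, $t_j\ominus y_i$ and $1+\beta(t_j\ominus y_i)$. At $y=t$, call it *Graham positive* if only factors with $i<j$ occur (cf. [AGM]).

### Previously known rules

* **Separated descents.** Fan, Guo and Xiong [FGX, Theorem 2.5] give a positive rule for (1) when $\mathrm{Des}(u)\subseteq[1,b]$ and $\mathrm{Des}(v)\subseteq[b,\infty)$. It extends rules of Huang [H] and Knutson–Zinn-Justin [KZ3]. For $\beta=0$, Samuel [S1, S2] treats both orders of the factors, as well as dominant factors.
* **Two and three steps.** For $\mathrm{Des}(u),\mathrm{Des}(v)\subseteq\{a,b\}$ and $y=t$, Graham positive rules are due to Buch [B] in cohomology and to Knutson–Zinn-Justin [KZ1] in $K$-theory. The latter also treat three-step flags nonequivariantly.
* **Almost separated descents.** Knutson and Zinn-Justin [KZ3, Theorem 2] give a rule for $y=t=0$. They state that they have no version for double Schubert or Grothendieck polynomials, and do not expect one.
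* **Other families.** Recent rules cover inverse Grassmannian permutations [CFXY], Pieri factors [S3], and two-row Schur factors [Y]. For $\beta=0$, Gao and Xiong [GX] prove positivity in general, without a combinatorial rule.

### New results

Let $0\le a\le b$. Theorem 1 and its corollaries give the following.

**(A)** A positive rule for the whole product (1) whenever
$$\mathrm{Des}(u)\subseteq[a,b],\qquad \mathrm{Des}(v)\subseteq\{a\}\cup[b,\infty).$$
At $y=t$ it is Graham positive. The case $a=0$ is the main theorem of [FGX], tile for tile, and the family contains every two-step problem. For $a\ge1$, the descent overlap in the sense of [KZ3] can be at least $b-a+1$ for both orders of the factors, whereas [KZ3] requires overlap at most $2$. To my knowledge this family is new even for single Schubert polynomials.

**(B)** A positive rule for the whole product (1) for almost separated descents:
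$$\mathrm{Des}(u)\subseteq[1,a]\cup\{b\},\qquad \mathrm{Des}(v)\subseteq\{a\}\cup[b,\infty).$$

**(C)** A counting rule for the intersection number of three Schubert classes whenever $[1,n]$ can be cut into three intervals with the $k$-th permutation increasing on the $k$-th interval. It comes with a positive version in the variables $t,y$.

There are two limitations. Rule (B) computes the double coefficients at $y=t$, but its individual terms need not be Graham positive there. Result (C) is proved only for $\beta=0$.

**Credit for methods.** The half-tiles and charges below are the type $D$ triangles and inversion charges of [KZ3]. Twisting an $R$-matrix and letting $q\to0$ is the method of [KZ1, KZ3]. Characterizing $c_{u,v}^w(t,y)$ by recurrences is the method of [FGX]. The new step is to glue the triangles along a different side and impose new boundary conditions. This replaces the spinor–spinor $R$-matrix of [KZ3], whose equivariant limit diverges, by the vector–spinor one, whose limit we show is finite.

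## 2. The rule

Fix $n\ge3$ and $0\le a\le b\le n$. Put $J_1=[1,a]$, $J_2=[a+1,b]$ and $J_3=[b+1,n]$. For a statement $P$, let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

Fix one of the four cases below. A triple $u,v,w\in S_n$ is *admissible* if $u$ is increasing on $J_3$ and the conditions of that case hold.

| Case | $v$ is increasing on | Further condition | $\beta$ |
|---|---|---|---|
| A1 | $J_2$ | $u,v,w$ are increasing on $J_1$ | arbitrary |
| A2 | $J_2$ | $w$ is decreasing on $J_1$ | $0$ |
| B1 | $J_1$ | $u,v,w$ are increasing on $J_2$ | arbitrary |
| B2 | $J_1$ | $w$ is decreasing on $J_2$ | $0$ |

Cases A1 and A2 use *model A*, and the others use *model B*. In A1 and B1, every $w$ occurring in (1) satisfies the stated condition, by (G3) in §6. Taking $n$ large therefore gives the whole product in (A) and (B).

### Tiles

The top and bottom sides of a cell carry *letters* from $\{0,1,\dots,n,\bar0,\bar1,\dots,\bar n\}$. The left and right sides carry subsets of $[1,n]$.

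One may picture a letter $k\geq1$ as a pipe of colour $k$ going down, $\bar k$ as one going up, and a subset as a bundle of pipes going left. The letters $0$ and $\bar0$ are two kinds of blank.

A *half-tile* is a triple $(\alpha,X,Y)$ of a letter and two subsets satisfying the condition in the table below. Here $1\le i\le n$, $m=|Y|$, $s=|Y\cap[1,b]|$ and $l=m-s$. The table also defines the *charge* $d=d(\alpha,Y)$ and a number $d^+$.

| $\alpha$ | Condition | $d$ | $d^+$ in model A | $d^+$ in model B |
|---|---|---|---|---|
| $i$ | $Y=X\sqcup\{i\}$ | $\#\{k\in Y:k>i\}$ | $[i\le b,\ m\text{ even},\ s\le l]$ | $\#\{k\in Y:k>\max(i,b)\}$ |
| $\bar i$ | $X=Y\sqcup\{i\}$ | $\#\{k\in Y:k<i\}$ | $d-[i>b,\ m\text{ even},\ s>l]$ | $[i\le b]\,d$ |
| $0$ | $X=Y$, $m$ even | $m/2$ | $\min(s,d)$ | $d$ |
| $\bar0$ | $X=Y$, $m$ odd | $(m-1)/2$ | $d-\min(l,d)$ | $d$ |

Put $d^-=d-d^+$. Both $d^+$ and $d^-$ are nonnegative. Indeed, when the first bracket of model A equals $1$ we have $d\ge l\ge s\ge1$, and when the second does we have $d\ge s\ge1$.

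Order the letters by
$$\begin{aligned}
\text{A:}\quad&\bar n\prec\dots\prec\overline{b+1}\prec0\prec\bar b\prec\dots\prec\bar1\prec1\prec\dots\prec b\prec\bar0\prec b+1\prec\dots\prec n,\\
\text{B:}\quad&n\prec\dots\prec b+1\prec1\prec\dots\prec b\prec0\prec\bar0\prec\bar b\prec\dots\prec\bar1\prec\overline{b+1}\prec\dots\prec\bar n.
\end{aligned}$$

Column $j$ carries the variable $\theta_j=t_j$ in model A and $\theta_j=t_{n+1-j}$ in model B. For the cell in row $i$ and column $j$, put
$$\xi=\xi_{ij}=\theta_j\ominus y_i,\qquad z=z_{ij}=1+\beta\xi_{ij}.$$
Write $\alpha,X,\gamma,X'$ for its top, right, bottom and left labels. There are two kinds of tile.

* **Regular tiles.** For some $Y$, both $(\alpha,X,Y)$ and $(\gamma,X',Y)$ are half-tiles, and $d^-(\alpha,Y)=d^+(\gamma,Y)=0$. The weight is
$$\beta^{\,d(\alpha,Y)+d(\gamma,Y)}\,z^{[\alpha\prec\gamma]}.$$
* **Equivariant tiles.** Here $\alpha=\gamma$ and $X=X'$. Either $\alpha=\bar0$ and $X=\varnothing$, or $\alpha=\bar k$ with $k\ge1$ smaller than every element of $X$. The weight is $\xi$.

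At $\beta=0$ only half-tiles of charge zero contribute, so $d^\pm$ and $\prec$ can be ignored.

### Boundary

Put $\kappa(i)=a$ for $i\in J_1$ in case A1, $\kappa(i)=b$ for $i\in J_2$ in case B1, and $\kappa(i)=i$ otherwise. Define three labellings.

| | $i\in J_1$ | $i\in J_2$ | $i\in J_3$ |
|---|---|---|---|
| $\mathrm{top}(i)$ | $\overline{\kappa(i)}$ | $\bar0$ | $i$ |
| $\mathrm{right}(i)$ | $\{\kappa(i)\}$ | $\{\kappa(i)\}$ | $\varnothing$ |
| $\mathrm{bot}(i)$ | $0$ | $\kappa(i)$ | $i$ |

Give the values in each row the order $<$ in which they appear as $i$ increases. This order should not be confused with $\prec$.

Throughout, $\lambda,\mu,\nu$ are rearrangements of the words $(\mathrm{top}(i))_i$, $(\mathrm{right}(i))_i$, $(\mathrm{bot}(i))_i$. A *puzzle* is a tiling of the $n\times n$ square with matching labels on shared sides. Its top and bottom read $\lambda$ and $\nu$ from left to right, its right side reads $\mu$ from top to bottom, and all its left labels are $\varnothing$. Let $Z(\lambda,\mu,\nu)$ be the sum over puzzles of the product of the tile weights.

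For an admissible triple put $\mu_i=\mathrm{right}(u^{-1}(i))$ and
$$\begin{aligned}
\text{A:}\quad&\lambda_j=\mathrm{top}(v^{-1}(j)),&&\nu_j=\mathrm{bot}(w^{-1}(j)),\\
\text{B:}\quad&\lambda_j=\mathrm{top}(w^{-1}(n+1-j)),&&\nu_j=\mathrm{bot}(v^{-1}(n+1-j)).
\end{aligned}\tag{2}$$
This is a bijection onto the triples of words, because labels repeat exactly on the intervals where monotonicity is prescribed.

**Theorem 1.** *In each of the four cases, every admissible triple satisfies*
$$c_{u,v}^w(t,y)=Z(\lambda,\mu,\nu).$$

**Example.** In case A1 take $n=3$, $a=1$, $b=2$, $u=132$ and $v=213$. Then $\lambda=\bar0\,\bar1\,3$ and $\mu=(\{1\},\varnothing,\{2\})$. There are six puzzles.

| $w$ | Letters below row 1 | Letters below row 2 | $\nu$ | Weight |
|---|---|---|---|---|
| 213 | $\bar0\,0\,3$ | $2\,\bar2\,3$ | $2\,0\,3$ | $\xi_{11}z_{22}$ |
| 213 | $2\,\bar2\,3$ | $2\,\bar2\,3$ | $2\,0\,3$ | $\xi_{22}$ |
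| 312 | $\bar0\,0\,3$ | $2\,3\,\bar2$ | $2\,3\,0$ | $\beta\xi_{11}z_{22}$ |
| 312 | $2\,\bar2\,3$ | $2\,3\,\bar2$ | $2\,3\,0$ | $z_{22}$ |
| 231 | $3\,\bar3\,3$ | $3\,0\,\bar0$ | $3\,0\,2$ | $z_{11}z_{22}$ |
| 321 | $3\,\bar3\,3$ | $3\,2\,\bar2$ | $3\,2\,0$ | $\beta z_{11}z_{22}$ |

So the product is $(\xi_{11}z_{22}+\xi_{22})\mathfrak G_{213}+z_{11}z_{22}(\mathfrak G_{312}+\mathfrak G_{231}+\beta\mathfrak G_{321})$, as direct expansion confirms.

### Consequences

Call the letters $\bar0,1,\dots,n$ *falling*. Every tile satisfies, for each $k\ge1$,
$$[\alpha=k]-[\alpha=\bar k]+[k\in X]=[\gamma=k]-[\gamma=\bar k]+[k\in X'],\tag{3}$$
$$[\alpha\text{ falling}]+\lfloor |X|/2\rfloor=[\gamma\text{ falling}]+\lfloor|X'|/2\rfloor.\tag{4}$$
For a regular tile, both sides of (3) equal $[k\in Y]$ and both sides of (4) equal $\lceil|Y|/2\rceil$.

Suppose $a=0$ in case A1. All boundary letters are falling, so summing (4) over columns shows that all sets have size at most one and all letters are falling. Read $\bar0$ and $\varnothing$ as "no pipe". The equivariant tile is then the empty tile, and $|Y|=1$ gives the four one-pipe tiles. The case $|Y|=2$ gives the crossing and bumping tiles of [FGX], with their restrictions and weights. This recovers [FGX, Theorem 2.5].

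**Corollary 2.** *In cases A1 and A2, the rule is Graham positive at $y=t$.*

*Proof.* A puzzle with an equivariant tile on the diagonal has weight zero. Consider any other puzzle, and suppose inductively that the cells $(i,j)$ with $i\ge j$ have left label $\varnothing$.

The tile $(j,j)$ is regular, so its bottom letter is unbarred. A tile with unbarred top letter and $X'=\varnothing$ is regular, with $|Y|\le1$ and $\gamma$ unbarred. Only one unbarred letter fits such a $Y$. Hence $\alpha=\gamma$, $X=\varnothing$, and the weight is $1$.

This continues the induction and shows that all tiles below the diagonal have weight $1$. Finally, $z_{jj}=1$. ∎

**Corollary 3.** *Let $w_k\in S_n$ be increasing on $J_k$ for $k=1,2,3$. Then $\int_{\mathrm{Fl}_n}\sigma_{w_1}\sigma_{w_2}\sigma_{w_3}$ is the number of case A2 puzzles for $(u,v,w)=(w_3,w_2,w_0w_1)$ made of regular tiles whose halves have charge zero.*

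Here $w_0$ is the longest permutation. The corollary is Theorem 1 at $\beta=t=y=0$, combined with Poincaré duality.

The rest of the paper proves Theorem 1.

## 3. $R$-matrices

Let $N=n+1$. The weight space of $\mathfrak{so}_{2N}$ has an orthonormal basis $\varepsilon_0,\dots,\varepsilon_n$. Put $\varepsilon_{\bar k}=-\varepsilon_k$ and $\bar{\bar k}=k$.

Barring reverses $\prec$. So we obtain a positive system by declaring the root $\varepsilon_\alpha-\varepsilon_\gamma$ positive when $\alpha\succ\gamma$. The simple roots are the $\varepsilon_\sigma+\varepsilon_\tau$ for which the positions of $(\sigma,\tau)$ in the order $\prec$ are
$$(k+1,\ 2N+1-k)\quad(1\le k<N),\qquad\text{or}\qquad(N+1,\ N+2).\tag{5}$$
The lowest root $\rho_0$ corresponds to the positions $(1,2)$. For weights, write $\omega\succ\omega'$ if $\omega-\omega'$ is a positive root.

A *transversal* is a set $P$ of letters containing exactly one of $k,\bar k$ for each $k\in[0,n]$. Its weight is $\frac12\sum_{\alpha\in P}\varepsilon_\alpha$, and its parity is that of its number of unbarred letters. For $\alpha\in P$, let $P^\alpha$ be $P$ with $\alpha$ replaced by $\bar\alpha$.

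For $X\subseteq[1,n]$, let $Q_X$ and $P_X$ be the even and odd transversals whose intersection with $[1,n]$ is $X$. Then
$$(\alpha,X,Y)\text{ is a half-tile}\iff\alpha\in P_Y\text{ and }Q_X=P_Y^\alpha.\tag{6}$$
The vector representation $\mathbb V$ has basis $|\alpha\rangle$, of weights $\varepsilon_\alpha$. The half-spin representation $\mathbb S$ has basis $|Q\rangle$ indexed by even transversals. We identify the label $X$ with $Q_X$.

Let $U$ be the quantum affine algebra of type $D_N^{(1)}$, without derivation. It has generators $e_\rho,f_\rho,K_\rho^{\pm1}$, for $\rho$ simple or $\rho=\rho_0$, and coproduct
$$\Delta e=e\otimes1+K\otimes e,\qquad\Delta f=f\otimes K^{-1}+1\otimes f,\qquad \Delta K=K\otimes K.$$
For $M\in\{\mathbb V,\mathbb S\}$, the module $M(z_1)$ is defined by
$$K_\rho|\omega\rangle=q^{(\rho,\omega)}|\omega\rangle,\quad e_\rho|\omega\rangle=z_1^{[\rho=\rho_0]}|\omega+\rho\rangle,\quad f_\rho|\omega\rangle=z_1^{-[\rho=\rho_0]}|\omega-\rho\rangle,$$
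where a vector indexed by a non-weight is zero.

We use the following standard theorem; see [K], where these modules are among the fundamental ones.

**Theorem (normalized $R$-matrices).** *For $M,M'\in\{\mathbb V,\mathbb S\}$ and indeterminates $q,z_1,z_2$, there is a unique $U$-linear map*
$$\check R:M(z_1)\otimes M'(z_2)\to M'(z_2)\otimes M(z_1)$$
*that flips the tensor product of the highest weight vectors. These maps satisfy the Yang–Baxter equation.*

We now compute the entries we need. Put $p=-q$.

**Lemma 4.** *Let $M=M'$ and $\zeta=z_1/z_2$. Then $\check R$ fixes each $|\omega,\omega\rangle$. If $\omega-\omega'$ is a root, the weight space of weight $\omega+\omega'$ has dimension two, and*
$$\check R|\omega,\omega'\rangle=\frac{(1-p^2)\zeta^{[\omega\succ\omega']}|\omega,\omega'\rangle+p(\zeta-1)|\omega',\omega\rangle}{1-p^2\zeta}.$$

*Proof.* For $\mathbb V$ the sums $\omega+\omega'$ in question are the roots. For $\mathbb S$ they are the vectors with two coordinates $0$ and all others $\pm1$. In each case the sums form one Weyl group orbit, and the sum determines $\{\omega,\omega'\}$.

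Let $\rho$ be simple with $k=(\rho,\omega+\omega')>0$. Then $f_\rho^k$ sends $|\omega,\omega'\rangle$ and $|\omega',\omega\rangle$ to the same nonzero multiple of their reflections under $s_\rho$. Also $\omega-\omega'\ne\pm\rho$, so $s_\rho$ preserves the sign of this root.

Hence $\check R$ has the same matrix on all these weight spaces, in the basis $|{+-}\rangle,|{-+}\rangle$ where $+$ denotes the higher weight. The same argument shows that $\check R$ fixes every $|\omega,\omega\rangle$.

Now apply $\check Rf_\rho=f_\rho\check R$ to a vector $|\omega,\omega\rangle$ with $(\rho,\omega)=1$, first for a simple $\rho$ and then for $\rho_0$. We find that $\check R$ fixes $|{+-}\rangle+q^{-1}|{-+}\rangle$ and that
$$\check R\big(q^{-1}z_2|{+-}\rangle+z_1|{-+}\rangle\big)=q^{-1}z_1|{+-}\rangle+z_2|{-+}\rangle.$$
The stated matrix is the unique solution. ∎

The space $\mathbb V\otimes\mathbb S$ has two kinds of weight space.

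* An *extremal line* is spanned by $|\alpha,Q\rangle$ with $\alpha\in Q$.
* The *block* of an odd transversal $P$ has basis $\mathbf b_\alpha=|\alpha,P^\alpha\rangle$, for $\alpha\in P$.

We use the flipped bases in $\mathbb S\otimes\mathbb V$, with the same names. List the basis of each block in the order $\prec$. Let $C$ send each basis vector to the next one, and the last one to $z_1/z_2$ times the first.

**Lemma 5.** *The map $\check R:\mathbb V(z_1)\otimes\mathbb S(z_2)\to\mathbb S(z_2)\otimes\mathbb V(z_1)$ is $1$ on every extremal line and $(C-p)(1-pC)^{-1}$ on every block.*

*Proof.* The proposed map preserves weights and has the right normalization. A map between finite-dimensional $U_q(\mathfrak{sl}_2)$-modules that commutes with $K$ and $e$ also commutes with $f$. So it suffices to check commutation with each $e=e_\rho$, where $\rho=\varepsilon_\sigma+\varepsilon_\tau$.

Put $(g,g')=(z_1,z_2)$ if $\rho=\rho_0$, and $(g,g')=(1,1)$ otherwise. Whenever $P$ contains $\sigma$ and $\bar\tau$, the list (5) and the description of $\rho_0$ give
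$$C\mathbf b_{\bar\tau}=(g/g')\,\mathbf b_\sigma.\tag{7}$$
The same holds with $\sigma$ and $\tau$ exchanged. Up to this exchange, $e$ can connect two weight spaces in four ways.

*Line to line.* In both tensor orders, $e$ acts on the same one of the two factors, and $K_\rho$ acts trivially on the other. The two scalars agree.

*Block to block.* The source transversal contains $\bar\sigma$ and $\bar\tau$. In both tensor orders, $e$ sends $\mathbf b_{\bar\tau}\mapsto g\mathbf b_\sigma$, $\mathbf b_{\bar\sigma}\mapsto g\mathbf b_\tau$, and $\mathbf b_\alpha\mapsto g'\mathbf b_\alpha$ for the other $\alpha$. Its matrix is the identity if $\rho\ne\rho_0$ and $z_2C^2$ if $\rho=\rho_0$. Both commute with $C$.

*Block to line.* The source transversal contains $\sigma$ and $\bar\tau$. On $(\mathbf b_{\bar\tau},\mathbf b_\sigma)$, the map $e$ takes the values $(g,qg')$ in $\mathbb V\otimes\mathbb S$ and $(qg,g')$ in $\mathbb S\otimes\mathbb V$. It kills the other basis vectors. Let $\phi$ extract the coefficient of $\mathbf b_\sigma$. By (7), the two maps are $g'\phi\circ(C-p)$ and $g'\phi\circ(1-pC)$. The proposed map intertwines them.

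*Line to block.* The source is $|\bar\tau,Q\rangle$ with $\bar\sigma,\bar\tau\in Q$. By (7), its images in the two tensor orders are
$$g\mathbf b_\sigma+q^{-1}g'\mathbf b_{\bar\tau}=-p^{-1}g'(1-pC)\mathbf b_{\bar\tau},\qquad g'\mathbf b_{\bar\tau}+q^{-1}g\mathbf b_\sigma=-p^{-1}g'(C-p)\mathbf b_{\bar\tau}.$$
The proposed map sends the first to the second. ∎

Attach $\mathbb V\big(1/(1+\beta\theta_j)\big)$ to column $j$ and $\mathbb S\big(p^N/(1+\beta y_i)\big)$ to row $i$. At their crossing, $(pC)^N=z^{-1}$, where $z=1+\beta\xi$ as in §2.

Put $L=p(z-1)\check R$. On a block,
$$L=1-z+(1-p^2)z\sum_{k=0}^{N-1}(pC)^k,$$
as one sees on multiplying by $1-pC$.

Let $r_Y(\alpha)$ be the number of letters of $P_Y$ that precede $\alpha$ in $\prec$. By (6), the nonzero entries of $L$ from $|\alpha,X\rangle$ to $|X',\gamma\rangle$ are
$$\begin{cases}
p\beta\xi&\text{if }\alpha=\gamma\in Q_X\text{ and }X=X',\\
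1-p^2z&\text{for half-tiles with a common }Y\text{ and }\alpha=\gamma,\\
(1-p^2)\,z^{[\alpha\prec\gamma]}\,p^{\,r_Y(\gamma)-r_Y(\alpha)}&\text{for half-tiles with a common }Y\text{ and }\alpha\ne\gamma.
\end{cases}\tag{8}$$

A *state* is a labelling of the square, with the boundary of a puzzle, in which every cell appears in (8). Let $\widetilde Z(\lambda,\mu,\nu)$ be the sum over states of the product of the entries (8).

Equivalently, compose the $n^2$ maps $L$ to get
$$\Phi:\mathbb V^{\otimes n}\otimes\mathbb S^{\otimes n}\to\mathbb S^{\otimes n}\otimes\mathbb V^{\otimes n}.$$
Then $\widetilde Z$ is the entry of $\Phi$ from $|\lambda,\mu\rangle$ to $|\varnothing^n,\nu\rangle$.

## 4. The limit $p\to0$

The entries (8) contain negative powers of $p$. The next two lemmas allow us to remove them.

**Lemma 6.** *In each model there are functions $\psi,\chi,\chi'$ such that every half-tile satisfies*
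$$r_Y(\alpha)=d^+(\alpha,Y)-d^-(\alpha,Y)+\psi(\alpha)+\chi(X)+\chi'(Y).$$

*Proof.* Write $\equiv$ for equality up to a function of $\alpha$ alone. Put $H=(|X|^2-m^2+2m)/4$. Then $H\equiv0,\ m,\ m/2,\ m/2$ for $\alpha=i,\ \bar i,\ 0,\ \bar0$ respectively. Define $s_X,l_X$ from $X$ as $s,l$ are defined from $Y$.

In model A, put $\eta=[m\text{ even}]$ and
$$G=[\,|X|\text{ odd}\,]\min(s_X,l_X+1)-\eta\min(s,l).$$
The definitions give the following table. For the last column, note that $s-l$ is even when $\eta=1$.

| $\alpha$ | $r_Y(\alpha)\equiv$ | $d^+-d^-$ | $G$ |
|---|---|---|---|
| $i\le b$ | $-d+\eta$ | $-d+2\eta[s\le l]$ | $\eta(1-2[s\le l])$ |
| $i>b$ | $-d$ | $-d$ | $0$ |
| $\bar i,\ i\le b$ | $d-m+\eta$ | $d$ | $\eta$ |
| $\bar i,\ i>b$ | $d-m$ | $d-2\eta[s>l]$ | $2\eta[s>l]$ |
| $0$ | $-l$ | $m/2-l+\min(s,l)$ | $-\min(s,l)$ |
| $\bar0$ | $-l$ | $(m+1)/2-l-\min(s,l+1)$ | $\min(s,l+1)$ |

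In every row, $r_Y(\alpha)\equiv d^+-d^-+G-H$.

In model B, put $G=\binom s2-\binom{s_X}2$.

| $\alpha$ | $r_Y(\alpha)\equiv$ | $d^+-d^-$ | $G$ |
|---|---|---|---|
| $i\le b$ | $l+m-1-d$ | $2l-d$ | $s-1$ |
| $i>b$ | $d$ | $d$ | $0$ |
| $\bar i,\ i\le b$ | $l+d$ | $d$ | $-s$ |
| $\bar i,\ i>b$ | $m-d$ | $-d$ | $0$ |
| $0$ or $\bar0$ | $m$ | $\lfloor m/2\rfloor$ | $0$ |

In every row, $r_Y(\alpha)\equiv d^+-d^-+G+H$.

In both models, $G$ and $H$ are each a function of $X$ plus a function of $Y$. ∎

Adjoin two basis vectors $o,o'$ to the weight space, and put
$$\hat\alpha=o+\varepsilon_\alpha,\qquad\hat X=o'+[\,|X|\text{ odd}\,]\,\varepsilon_0+\sum_{k\in X}\varepsilon_k.$$
Since $L$ preserves weights, every cell of a state satisfies $\hat\alpha+\hat X=\hat\gamma+\hat X'$.

Define an alternating bilinear form $\Omega$ by
$$\Omega(\varepsilon_i,\varepsilon_k)=[i\ge1]\ \ (0\le i<k),\qquad\Omega(o,\varepsilon_k)=[k\ge1],\qquad\Omega(\varepsilon_k,o')=\tfrac12,\qquad\Omega(o,o')=-\tfrac12.$$
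Expanding gives
$$\Omega(\hat\alpha,\hat X)=\begin{cases}
2\#\{k\in X:k>i\}+[i\in X],&\alpha=i\ge1,\\
2\#\{k\in X:k<i\}-[i\notin X],&\alpha=\bar i,\ i\ge1,\\
|X|,&\alpha=0,\\
|X|-1,&\alpha=\bar0.
\end{cases}\tag{9}$$
For a half-tile, (9) equals $2d(\alpha,Y)$. If instead $\alpha\in Q_X$, then (9) is at least $-1$, with equality exactly for the labels of an equivariant tile.

Define the charge of a cell to be $h=\frac12\big(\Omega(\hat\alpha,\hat X)+\Omega(\hat\gamma,\hat X')\big)$. Let $\operatorname{inv}$ count the inversions of a boundary word with respect to $<$.

**Lemma 7.** *The total charge of a state is $\operatorname{inv}\nu-\operatorname{inv}\lambda-\operatorname{inv}\mu$ plus a constant independent of the state and of $\lambda,\mu,\nu$.*

*Proof.* Take a path of east and south steps from the northwest to the southeast corner of the square. Let $\omega_1,\dots,\omega_{2n}$ be its hatted labels, and put $\Sigma=\sum_{i<k}\Omega(\omega_i,\omega_k)$.

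Moving the path across a cell replaces $(\hat\alpha,\hat X)$ by $(\hat X',\hat\gamma)$. These pairs have the same sum, so $\Sigma$ drops by $2h$. Hence twice the total charge is $\Sigma(\lambda\mu)-\Sigma(\varnothing^n\nu)$.

The three boundary alphabets are contained in
$$\bar1<\dots<\bar a<\bar0<b+1<\dots<n,\qquad\{1\}<\dots<\{b\}<\varnothing,\qquad0<a+1<\dots<n.$$
In each of them, the definition of $\Omega$ gives $\Omega(\text{smaller},\text{larger})=1$. So the pairs within one boundary word contribute a constant minus twice its number of inversions. Pairs from different words contribute a constant, by bilinearity. ∎

**Proposition 8.** *There is a Laurent monomial $D$ in $\beta,p$, independent of $\lambda,\mu,\nu$, such that*
$$D\,(\beta p)^{\operatorname{inv}\nu-\operatorname{inv}\lambda-\operatorname{inv}\mu}\,\widetilde Z(\lambda,\mu,\nu)$$
*is a polynomial in $p$ whose value at $p=0$ is $Z(\lambda,\mu,\nu)$.*

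*Proof.* Multiply the entry of each cell by
$$(\beta p)^h\,p^{\psi(\alpha)-\psi(\gamma)+\chi(X)-\chi(X')}.$$
The second factors telescope to a constant. By Lemma 7, the total multiplier has the stated form.

The first entry of (8) becomes $(\beta p)^{1+\Omega(\hat\alpha,\hat X)}\xi$. By (9), this is a polynomial in $p$. At $p=0$ it equals $\xi$ for an equivariant tile and $0$ otherwise.

By Lemma 6, the other two entries become
$$\beta^{d(\alpha,Y)+d(\gamma,Y)}\,z^{[\alpha\prec\gamma]}\,p^{\,2d^-(\alpha,Y)+2d^+(\gamma,Y)}$$
times $1-p^2z$ or $1-p^2$. Since $d^\pm\ge0$, these are polynomials in $p$. At $p=0$ exactly the regular tiles survive, with their stated weights. ∎

Let $s_j$ act on a word by exchanging its entries $j$ and $j+1$.

**Proposition 9.** *Put $\delta=\theta_{j+1}\ominus\theta_j$ and $\zeta=1+\beta\delta$, and let $*$ exchange $\theta_j$ and $\theta_{j+1}$. Then*
$$\begin{aligned}
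&\zeta^{[\nu_j\succ\nu_{j+1}]}Z(\lambda,\mu,\nu)+[\nu_j<\nu_{j+1}]\,\delta\,Z(\lambda,\mu,s_j\nu)\\
&\qquad=\zeta^{[\lambda_j\succ\lambda_{j+1}]}Z(\lambda,\mu,\nu)^*+[\lambda_j>\lambda_{j+1}]\,\delta\,Z(s_j\lambda,\mu,\nu)^*.
\end{aligned}\tag{10}$$
*Put $\delta'=y_{i+1}\ominus y_i$, and let $\dagger$ exchange $y_i$ and $y_{i+1}$. If $\mu_i>\mu_{i+1}$, then*
$$Z(\lambda,\mu,\nu)=(1+\beta\delta')\,Z(\lambda,\mu,\nu)^\dagger+\delta'\,Z(\lambda,s_i\mu,\nu)^\dagger.\tag{11}$$

*Proof.* The Yang–Baxter equation gives $\check R\,\Phi=\Phi^*\check R$, where $\check R$ acts on columns $j,j+1$ and has spectral ratio $\zeta$. The scalar factors $p(z-1)$ cause no difficulty, because their product is symmetric in the $\theta$'s and in the $y$'s.

Take the entry from $|\lambda,\mu\rangle$ to $|\varnothing^n,\nu\rangle$. Neither $\lambda$ nor $\nu$ contains a letter together with its bar, so only the entries of $\check R$ in Lemma 4 occur.

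Now rescale as in Proposition 8. The off-diagonal entry $\beta p\delta/(1-p^2\zeta)$ acquires the factor $(\beta p)^{\operatorname{inv}\nu-\operatorname{inv}s_j\nu}$ on the left side and $(\beta p)^{\operatorname{inv}s_j\lambda-\operatorname{inv}\lambda}$ on the right side. Setting $p=0$ gives (10).

For (11), apply the same argument to rows $i,i+1$. On the left boundary, $\check R$ acts by $1$. The weights of $\mu_i$ and $\mu_{i+1}$ differ by $\varepsilon_{k'}-\varepsilon_k$ with $1\le k<k'\le b$, or by $\varepsilon_{\bar0}-\varepsilon_k$ with $1\le k\le b$. These are positive roots in both models, so Lemma 4 gives (11). ∎

## 5. Initial values

Call $(\lambda,\mu,\nu)$ *initial* if $\nu$ is weakly increasing, $\mu$ is weakly decreasing, and $\lambda_1\ge\dots\ge\lambda_a$.

**Lemma 10.** *A family of rational functions satisfying (10) and (11) is determined by its values on initial triples. The same holds at $\beta=0$.*

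*Proof.* Relation (11) determines the value at $s_i\mu$ from the value at $\mu$ when $\mu_i>\mu_{i+1}$. This removes the condition on $\mu$.

If $\nu$ is weakly increasing, then $\nu_1=\dots=\nu_a=0$. So for $j<a$ and $\lambda_j>\lambda_{j+1}$, relation (10) determines the value at $s_j\lambda$ from the value at $\lambda$. This removes the condition on $\lambda$.

Finally, (10) with $\nu_j<\nu_{j+1}$ gives all remaining values by induction on $\operatorname{inv}\nu$. ∎

Put $k_j=\kappa(a+1-j)$ for $j\le a$ and $k_j=\kappa(j)$ for $a<j\le b$. Define
$$\lambda^\circ=(\mathrm{top}(a),\dots,\mathrm{top}(1),\mathrm{top}(a+1),\dots,\mathrm{top}(n)),\qquad\Pi=\prod_{j=1}^b\ \prod_{i=1}^{n-k_j}(\theta_j\ominus y_i).$$

**Lemma 11.** *For an initial triple, $Z(\lambda,\mu,\nu)=[\lambda=\lambda^\circ]\,\Pi$.*

*Proof.* Consider a puzzle, and call the right side of column $j$ *line $j$*.

*The top word.* Summing (4) over the first $j$ columns gives
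$$\#\{j'\le j:\lambda_{j'}\text{ falling}\}+\sum_{X\text{ on line }j}\lfloor|X|/2\rfloor=\max(0,j-a).$$
Only $a$ letters of $\lambda$ are not falling, so the first term is at least the right side. Hence every set in the puzzle has size at most one. Taking $j=a$ shows that $\lambda_1,\dots,\lambda_a$ are the non-falling letters.

Summing (3) shows that the number of occurrences of colour $k$ on line $j$ is
$$\#\{j'\le j:\nu_{j'}=k\}+\#\{j'\le j:\lambda_{j'}=\bar k\}-\#\{j'\le j:\lambda_{j'}=k\}.\tag{12}$$
This is nonnegative, so each letter $k>b$ occurs in $\lambda$ at a position at least $k$. Thus $\lambda_k=k$ for all $k>b$, and $\lambda=\lambda^\circ$.

*Columns $j>b$.* By (12), no colour greater than $b$ occurs on any line. By (3), column $j>b$ carries the letter $j$ throughout. Its tiles have $X=X'$ and weight $1$. Hence line $b$ reads $\mu$.

*Columns $j\le b$.* Put $k=k_j$. By (12), line $j-1$ carries the same colours as line $j$, except for one fewer $k$. We show by downward induction that column $j$ is forced, and that line $j-1$ is line $j$ with its lowest $k$ erased.

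By induction, the occurrences of $k$ on line $j$ form a run of consecutive rows beginning at row $n-k+1$. Let $\alpha_0$ and $\alpha_1$ be the top and bottom letters of the column.

* If $j>a$, then $(\alpha_0,\alpha_1)=(\bar0,k)$. No colours lie above the run, and only smaller colours lie below it.
* If $j\le a$, then $(\alpha_0,\alpha_1)=(\bar k,0)$. Only larger colours lie above the run, and none lie below it.

In both cases the $n-k$ tiles above the run are forced to be equivariant.

Within the run, a tile with top letter $\alpha_0$ has $(\gamma,X')=(\alpha_0,\{k\})$ or $(\alpha_1,\varnothing)$. For $j>a$ this follows from $|X'|\le1$. For $j\le a$ it follows because all other colours on line $j-1$ have already been placed.

No tile has top letter $\alpha_1$ and right label $\{k\}$. So the first option holds until the last row of the run, where the count of $k$'s forces the second.

Below the run the letter remains $\alpha_1$. For $j>a$ this follows from (3), since no further $k$ occurs on either line. For $j\le a$ it holds because $X=X'=\varnothing$. This completes the induction.

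The forced labelling is a puzzle, since all its half-tiles have charge zero. In both models $\alpha_1\prec\alpha_0$, so all its regular tiles have weight $1$. Its equivariant tiles contribute $\Pi$. ∎

## 6. Proof of Theorem 1

We use four standard facts about double Grothendieck polynomials.

**(G1)** Put $\delta=t_{j+1}\ominus t_j$ and $\zeta=1+\beta\delta$, and let $*$ exchange $t_j$ and $t_{j+1}$. Then
$$\mathfrak G_v(x,t)=\zeta^{[s_jv<v]}\,\mathfrak G_v(x,t)^*+[s_jv<v]\,\delta\,\mathfrak G_{s_jv}(x,t)^*.$$
This is a rearrangement of [FGX, Proposition A.1].

**(G2)** The specialization of $\mathfrak G_v(x,t)$ at $x_i=t_{w(i)}$ vanishes unless $v\le w$ in Bruhat order, and is nonzero for $v=w$ (see [BR]). Specializing (1) at a minimal $w\not\ge v$ with nonzero coefficient shows that $c_{u,v}^w=0$ unless $v\le w$. Specializing at $v$ then gives
$$c_{u,v}^v=\mathfrak G_u(t_{v(1)},\dots,t_{v(n)};y).$$

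**(G3)** If $u$ and $v$ both have an ascent at $i$, so does every $w$ occurring in (1). Indeed, for the Demazure operator $\pi_i$ of [FGX], the operator $\pi_i+\beta$ kills the left side of (1), which is symmetric in $x_i,x_{i+1}$. It sends $\mathfrak G_w$ to $[ws_i<w](\mathfrak G_{ws_i}+\beta\mathfrak G_w)$, and the nonzero images are linearly independent.

**(G4)** If the Lehmer code $(m_1,m_2,\dots)$ of $u$ is weakly decreasing, then $\mathfrak G_u(x,y)=\prod_i\prod_{k\le m_i}(x_i\ominus y_k)$.

Using (2), regard $c_{u,v}^w$ as a function of $(\lambda,\mu,\nu)$. By Proposition 9 and Lemmas 10 and 11, it suffices to check (10), (11) and the initial values.

**Relation (11).** If $\mu_i>\mu_{i+1}$, then $s_iu<u$, and $s_iu$ corresponds to $s_i\mu$. Apply (G1) to $\mathfrak G_u(x,y)$, multiply by $\mathfrak G_v(x,t)$, and compare coefficients.

**Relation (10).** Apply (G1) to $\mathfrak G_v$ on the left of (1) and to each $\mathfrak G_w$ on the right. Comparing coefficients of $\mathfrak G_w(x,t)^*$ gives
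$$\zeta^{[s_jw<w]}c_{u,v}^w+[s_jw>w]\,\delta\,c_{u,v}^{s_jw}=\zeta^{[s_jv<v]}(c_{u,v}^w)^*+[s_jv<v]\,\delta\,(c_{u,s_jv}^w)^*.\tag{13}$$

Let $\mathsf v_j$ and $\mathsf w_j$ be the letters assigned to $v^{-1}(j)$ and $w^{-1}(j)$ in (2). Since $v$ is increasing wherever its labelling is constant, $s_jv<v$ holds exactly when $\mathsf v_j>\mathsf v_{j+1}$. The same equivalence holds for $w$ when $\mathsf w_j\ne\mathsf w_{j+1}$. Exchanging $j$ and $j+1$ preserves admissibility when their letters differ.

If $\mathsf w_j=\mathsf w_{j+1}$, the left side of (13) is just $c_{u,v}^w$. In cases A1 and B1 this is because $s_jw>w$ and $c_{u,v}^{s_jw}=0$ by (G3). In cases A2 and B2 it is because $s_jw<w$ and $\zeta=1$.

Thus in all cases
$$\zeta^{[\mathsf w_j>\mathsf w_{j+1}]}c_{u,v}^w+[\mathsf w_j<\mathsf w_{j+1}]\,\delta\,c_{u,v}^{s_jw}=\zeta^{[\mathsf v_j>\mathsf v_{j+1}]}(c_{u,v}^w)^*+[\mathsf v_j>\mathsf v_{j+1}]\,\delta\,(c_{u,s_jv}^w)^*.\tag{14}$$

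In case A1, the orders $<$ and $\prec$ agree on the top alphabet and on the bottom alphabet. So (14) is (10).

In case B1, the two orders are opposite on both alphabets. With $k=n-j$ we have
$$(\lambda_k,\lambda_{k+1})=(\mathsf w_{j+1},\mathsf w_j),\qquad(\nu_k,\nu_{k+1})=(\mathsf v_{j+1},\mathsf v_j),\qquad\theta_{k+1}\ominus\theta_k=\delta^*.$$
Applying $*$ to (14) and exchanging its sides gives (10) at the index $k$.

In cases A2 and B2 the same identifications apply, and $\prec$ plays no role because $\zeta=1$.

**Initial values.** Let the triple be initial. Since $\mu$ is weakly decreasing, $u$ has Lehmer code $(n-\kappa(1),\dots,n-\kappa(b),0,\dots,0)$. By (G4),
$$\mathfrak G_u(x,y)=\prod_{j=1}^b\ \prod_{i=1}^{n-\kappa(j)}(x_j\ominus y_i).\tag{15}$$

Let $W=S_{J_1}\times S_{J_2}$, which is a lower ideal in Bruhat order. Since $\nu$ is weakly increasing, $w\in W$ in model A and $w_0v\in W$ in model B.

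If $c_{u,v}^w\ne0$, then $v\le w$ by (G2). So $v\in W$ in model A and $w_0w\in W$ in model B. Together with $\lambda_1\ge\dots\ge\lambda_a$, this forces $\lambda=\lambda^\circ$.

Conversely, suppose $\lambda=\lambda^\circ$. Let $\iota_1$ and $\iota_2$ reverse $J_1$ and $J_2$ respectively. Then (2) gives $v=w$, and this permutation is
$$\mathrm{id}\ \text{ in A1},\qquad\iota_1\ \text{ in A2},\qquad w_0\iota_1\iota_2\ \text{ in B1},\qquad w_0\iota_1\ \text{ in B2}.$$
Substitute $x_j=t_{v(j)}$ in (15). Since $\kappa$ is constant on $J_1$ in case A1 and on $J_2$ in case B1, the result is $\Pi$ in every case. By (G2), $c_{u,v}^w=\Pi$.

The initial values therefore agree with Lemma 11, and Theorem 1 follows. ∎

## References

[AGM] D. Anderson, S. Griffeth, E. Miller, *Positivity and Kleiman transversality in equivariant K-theory of homogeneous spaces*, J. Eur. Math. Soc. 13 (2011), 57–84.

[B] A. Buch, *Mutations of puzzles and equivariant cohomology of two-step flag varieties*, Ann. of Math. 182 (2015), 173–220.

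[BR] A. Buch, R. Rimányi, *Specializations of Grothendieck polynomials*, C. R. Acad. Sci. Paris 339 (2004), 1–4.

[CFXY] Y. Chen, N. Fan, R. Xiong, M. Yao, *Equivariant Schubert calculus for inverse Grassmannian permutations*, arXiv:2607.16797.

[FGX] N. Fan, P. Guo, R. Xiong, *Bumpless pipe dreams meet puzzles*, arXiv:2309.00467.

[GX] Y. Gao, R. Xiong, *Graham positivity of triple Schubert calculus*, arXiv:2506.09421.

[H] D. Huang, *Schubert products for permutations with separated descents*, arXiv:2105.01591.

[K] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002), 117–175.

[KZ1] A. Knutson, P. Zinn-Justin, *Schubert puzzles and integrability I: invariant trilinear forms*, arXiv:1706.10019.

[KZ3] A. Knutson, P. Zinn-Justin, *Schubert puzzles and integrability III: separated descents*, arXiv:2306.13855.

[S1] M. Samuel, *A Molev–Sagan type formula for double Schubert polynomials*, J. Pure Appl. Algebra 228 (2024).

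[S2] M. Samuel, *Dominant permutations, positive mixed-variable formulas, and product–splitting equivalence for (double) Schubert polynomials*, arXiv:2611.10953.

[S3] M. Samuel, *Triple quantum K-theoretic Schubert calculus*, arXiv:2612.01878.

[Y] T. Yu, *Two-row Schur times Schubert via parallel classes of positroid varieties*, arXiv:2611.07351.
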